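\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}{Remark}[subsection]
\newtheorem{question}{Question}[subsection]
\numberwithin{figure}{subsection}
\newcommand{\R}{\mathbb R}

\title{Tropical universality from a grid of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the universality theorem of Brandt, Jones, Lee and Ranganathan for arrangements of tropical lines. A linear system is written as a rectangular grid in which certain rectangles must be squares, and each of these conditions is imposed by drawing one diagonal. The resulting picture is already a tropical line arrangement, and its realization space is the solution set of the system.
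\end{abstract}
\maketitle

\section{Introduction}

This paper gives a new proof of the tropical counterpart of Mn\"ev's universality theorem. The incidences in an arrangement of tropical lines are recorded by a tiling of a lattice triangle, of a kind called a \textbf{linear Newton subdivision}. The \textbf{realization space} of such a subdivision consists of the consistent ways to give lengths to the bounded edges of the arrangement. Brandt, Jones, Lee and Ranganathan showed that these spaces are as varied as their definition allows \cite[Theorem C]{BJLR}.

\begin{theorem}[Tropical universality]\label{main}
Let $E_0$ and $E_+$ be finite sets of linear forms on $\R^m$ with integer coefficients, and let
\[
S=\{x\in\R_{>0}^m : f(x)=0 \text{ for all } f\in E_0,\ \ f(x)>0\text{ for all } f\in E_+\}.
\]
Then $S$ is linearly isomorphic to the realization space of a linear Newton subdivision.
\end{theorem}

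\noindent These are the polyhedral sets of \cite[Section 5.2]{BJLR}, the empty set included. The class cannot be enlarged, since a realization space is always a relatively open cone.

The proof draws the linear system as a table, with a column for each variable and a row for each term. The system then says that certain rectangles in the table are squares, and a line of slope $1$ through opposite corners forces a rectangle to be a square. The only danger is that such a line creates other crossings, which could impose unwanted inequalities. We prevent this by separating the columns with large squares.

\subsection{Universality and earlier work}
Mn\"ev's theorem \cite{Mnev} encodes polynomial systems in configurations of points and lines, by means of von Staudt's constructions. Its tropical counterpart was proved in \cite[Section 5]{BJLR}, and we know of no other proof. That argument builds the subdivision inductively, one equation at a time. Each step lists the vertices and edges contributed by four new tropical lines, checks the shapes of the new cells, and solves the equations on the new edge lengths. Three further lemmas reduce a general system to equations that this step can impose.

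We keep three ideas from \cite{BJLR}: quantities are stored as gaps between parallel axes, diagonal axes transfer lengths, and inequalities are removed by slack variables. The simplification is that the whole arrangement is drawn at once, and that its diagonal and vertical lines cross only where we ask them to. There is no induction, the subdivision of this arrangement is never computed, and positivity of all edge lengths follows from the convexity of $S$. The only result we quote is the duality between a tropical curve and its Newton subdivision.

The description of edge lengths by parallel redrawings is standard. It goes back to Shephard \cite{Shephard} and Kallay \cite{Kallay}; see \cite[Section 2.1]{PP}. That turning rectangles into squares, with the order of their sides fixed, is a linear program was observed in \cite[Section 4]{Squares}. We use this connection in the opposite direction.

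\subsection{Open questions}
Both constructions rely on tropical lines that overlap along a ray. This suggests the following problem.

\begin{question}
Which cones are realization spaces of arrangements in which no two lines share a ray?
\end{question}

\subsection{Outline}
Section~\ref{background} recalls the definitions and identifies realization spaces with spaces of redrawings. Section~\ref{realizations} constructs the grid and its arrangement, treats the empty set by a small example, and deduces Theorem~\ref{main}.

\section{Background}\label{background}

We follow the conventions of \cite{BJLR}, and write $(X,Y)$ for the coordinates of the plane.

\subsection{Line arrangements and their subdivisions}
The \textbf{tropical line} with \textbf{center} $(a,b)$ is the corner locus of $\max\{X-a,Y-b,0\}$. It consists of three rays, its \textbf{axes}, which leave the center in the directions $(1,1)$, $(-1,0)$ and $(0,-1)$. An \textbf{arrangement} is a finite nonempty set of tropical lines.

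Let $\Delta_n$ be the triangle with vertices $(0,0)$, $(n,0)$, $(0,n)$. Let $I_1,I_2,I_3$ be the segments from the origin to $(-1,1)$, $(0,-1)$, $(1,0)$, respectively.

\begin{definition}
A \textbf{linear Newton subdivision} is a polyhedral subdivision of some $\Delta_n$ whose cells are translates of Minkowski sums
\[
P_{c,w_1,w_2,w_3}=c\Delta_1+w_1I_1+w_2I_2+w_3I_3,\qquad c,w_1,w_2,w_3\in\mathbb Z_{\ge0}.
\]
\end{definition}

Given an arrangement of $n$ lines, let $F$ be the sum of their defining functions. The subdifferentials of $F$ at the points of the plane are the cells of a subdivision $N$ of $\Delta_n$, the \textbf{Newton subdivision} of the arrangement. It is linear, because subdifferentials add, and each line contributes a point, a translate of some $I_i$, or $\Delta_1$.

The union of the lines is the tropical curve of $F$. Its vertices are the centers and the points where nonparallel axes meet. The vertices and bounded edges form a connected plane graph $G$, the \textbf{graph of the arrangement}. By the duality between a tropical curve and its subdivision \cite[Proposition 3.1.6]{MS}, the edges of $G$ correspond to the interior edges of $N$, and the bounded faces of $G$ to the interior vertices of $N$. The edges leaving an interior vertex point along the outer normals to the sides of the corresponding face.

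\subsection{Exact metrics and redrawings}
For an edge $e$ of a subdivision and an endpoint $v$ of $e$, let $\vec e_v$ be the primitive integer vector pointing from $v$ along $e$.

\begin{definition}
An \textbf{exact metric} on a linear Newton subdivision $N$ is a positive function $d$ on its interior edges satisfying $\sum_{e\ni v}d(e)\vec e_v=0$ at each interior vertex $v$. The set of exact metrics is the \textbf{realization space} $\mathcal R(N)$.
\end{definition}

Let $G$ be the graph of an arrangement with a vertex at the origin. A \textbf{redrawing} of $G$ is a map $\phi$ from its vertices to $\R^2$, fixing the origin, such that $\phi(q)-\phi(p)$ is a positive multiple of $q-p$ for every edge $pq$.

\begin{lemma}\label{redraw}
If $N$ is the Newton subdivision of this arrangement, then $\mathcal R(N)$ is linearly isomorphic to the set of redrawings of $G$.
\end{lemma}

\begin{proof}
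Regard a positive function $d$ on the interior edges of $N$ as a function on the edges of $G$. For an edge $pq$, let $u_{pq}$ be the primitive integer vector in the direction of $q-p$. A quarter turn takes the vectors $\vec e_v$ at an interior vertex $v$ to the vectors $u_{pq}$ around the dual face. So $d$ is exact if and only if the vectors $d(pq)u_{pq}$ sum to zero around every bounded face, or equivalently around every cycle of $G$. Since $G$ is connected, this holds if and only if there is a map $\phi$, necessarily unique, which fixes the origin and satisfies
\[
\phi(q)-\phi(p)=d(pq)\,u_{pq}\quad\text{for every edge }pq.
\]
The maps arising in this way are exactly the redrawings, and each of $d$ and $\phi$ depends linearly on the other.
\end{proof}

\section{Realizations of linear systems}\label{realizations}

An \textbf{additive system} in the variables $x_1,\dots,x_k$ is a finite nonempty list of equations of the form
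\[
x_i=x_{j_1}+\dots+x_{j_r},\qquad r\ge1,
\]
with repetitions allowed. Each occurrence of a variable on a right-hand side is a \textbf{term}. We first treat such a system, writing $A$ for its set of solutions in $\R^k_{>0}$. The general case is reduced to this one in Section~\ref{general}.

\subsection{Construction of the grid}
A \textbf{grid} for the system is a rectangle $[0,W]\times[0,T]$ cut into rows and columns of positive sizes, according to the following pattern. There is one row for each term, in the order in which the terms are written, so the rows of one equation form a consecutive \textbf{block}. There are $2k+1$ columns. The even-numbered ones are called $C_1,\dots,C_k$, and the odd-numbered ones are \textbf{spacers}. The following rectangles are \textbf{marked}:
\begin{enumerate}
\item for each term $x_j$, the intersection of its row with $C_j$;
\item for each equation $x_i=x_{j_1}+\dots+x_{j_r}$, the intersection of its block with $C_i$;
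\item each spacer.
\end{enumerate}
A rectangle named twice is marked only once.

Write $x_i$ for the width of $C_i$. The rectangles in (1) are squares exactly when the row of each term $x_j$ has height $x_j$. Given this, those in (2) are squares exactly when $x$ solves the system. Those in (3) are squares exactly when every spacer has width $T$, the sum of the row heights. Hence:

\begin{quote}
\emph{For each $x\in A$ there is exactly one grid $B_x$ in which $C_i$ has width $x_i$ for all $i$ and all marked rectangles are squares. Its row and column sizes are linear in $x$. Every grid whose marked rectangles are squares is one of the $B_x$.}
\end{quote}

The \textbf{horizontal} and \textbf{vertical chords} of $B_x$ are the segments, running from side to side, that bound its rows and columns. They include the four sides of $B_x$. The \textbf{diagonal chord} of a marked square is the segment of slope $1$ that passes through its lower left and upper right corners and runs from height $0$ to height $T$. See Figure~\ref{gridfigure}.

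\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.245]
\foreach \s/\h/\w in {12/0/2,12/2/2,12/4/2,26/6/3,26/9/3,41/0/6,41/6/6}
  {\filldraw[fill=gray!30,very thick] (\s,\h) rectangle ++(\w,\w);}
\foreach \s in {0,8,10,12,14,17,20,29,35,41,47}
  {\draw[red] (\s,0)--++(12,12);
   \draw (\s,0)--(\s,-2);
   \draw (\s+12,12)--++(1.5,1.5);
   \fill (\s,0) circle (.27);}
\foreach \h in {0,2,4,6,9,12}
  {\draw (-2,\h)--(59,\h)--++(1.5,1.5); \fill (59,\h) circle (.27);}
\foreach \s in {0,12,14,26,29,41,47,59}
  {\draw (\s,-2)--(\s,12)--++(1.5,1.5); \fill (\s,12) circle (.27);}
\node at (13,-3.3) {$C_1$};
\node at (27.5,-3.3) {$C_2$};
\node at (44,-3.3) {$C_3$};
\end{tikzpicture}
\caption{The grid and the arrangement for the system $x_3=x_1+x_1+x_1$, $x_3=x_2+x_2$. The marked squares are the seven shaded squares and the four spacers. Diagonal chords are red, and dots are centers of tropical lines.}
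\label{gridfigure}
\end{figure}

\begin{lemma}\label{chords}
The diagonal chord of a marked square lies in $B_x$ and meets exactly two vertical chords, at the lower left and upper right corners of that square. Consequently, which sets of chords have a common point does not depend on $x\in A$.
\end{lemma}

\begin{proof}
For a spacer, the chord is just its diagonal. For a square in $C_i$, the parts of the chord below and above the square each have height less than $T$, hence width less than $T$. They therefore stop short of the far sides of the two neighbouring spacers. This proves the first statement.

In particular a diagonal chord determines its square, so the diagonal chords of different squares are disjoint. A horizontal chord meets every vertical and every diagonal chord. A vertical and a diagonal chord meet only as just described, so three chords have a common point exactly at the lower left and upper right corners of marked squares. None of this depends on $x$.
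\end{proof}

\subsection{The arrangement of a grid}
Center a tropical line at the right end of each horizontal chord, at the top end of each vertical chord, and at the bottom end of each diagonal chord. Call this arrangement $\mathcal L_x$.

Each of these lines has an axis that runs along the whole of its chord. Its other two axes meet $B_x$ only in the boundary, which itself consists of chords. Outside $B_x$, the horizontal, vertical and diagonal axes lie in the disjoint regions
\[
\{X<0\},\qquad \{X\ge0,\ Y<0\},\qquad\{X\ge0,\ Y\ge0\},
\]
respectively, so there are no vertices there. Thus the graph $G_x$ of $\mathcal L_x$ is the union of the chords, with a vertex wherever two chords meet.

\begin{lemma}\label{key}
Let $a\in A$, and let $N$ be the Newton subdivision of $\mathcal L_a$. Then $\mathcal R(N)$ is linearly isomorphic to $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{redraw}, it suffices to identify $A$ linearly with the set of redrawings of $G_a$.

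\textbf{Solutions give redrawings.} For $x\in A$, let $\phi_x$ send the common point of two chords of $B_a$ to the common point of the corresponding chords of $B_x$. By Lemma~\ref{chords}, this is a well-defined bijection from the vertices of $G_a$ to those of $G_x$. It fixes the origin. It is linear in $x$, since each chord has a fixed direction and passes through a grid point whose coordinates are linear in $x$.

An edge $pq$ of $G_a$ lies on a chord, so
\[
\phi_x(q)-\phi_x(p)=\lambda(x)(q-p)
\]
for a linear function $\lambda$ with $\lambda(a)=1$. As every $\phi_x$ is injective, $\lambda$ has no zero on the convex set $A$. It is therefore positive on $A$, and every $\phi_x$ is a redrawing.

\textbf{Redrawings come from solutions.} A redrawing $\phi$ sends the vertices on each chord to points of a parallel line, in the same order. Applying this to the left and bottom sides of $B_a$ shows that the lines obtained from the horizontal and vertical chords keep their order, so they form a grid. The lower left and upper right corners of each marked rectangle of this grid lie on the line obtained from its diagonal chord. That line has slope $1$, so the rectangle is a square. Hence the grid is $B_x$ for some $x\in A$, and the new lines are the ones that carry the chords of $B_x$. Every vertex lies on two nonparallel chords, so $\phi=\phi_x$.

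Finally, $x$ is recovered linearly from $\phi_x$, as the list of widths of $C_1,\dots,C_k$.
\end{proof}

\subsection{The empty realization space}
Subdivisions that come from no arrangement are well known; see \cite{Santos}. The following one is a coarsening of a tiling of $\Delta_6$ drawn, for another purpose, in \cite[Section 3.3]{BJLR}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!25] (2,1)--(3,1)--(3,2)--(2,3)--(1,3)--(1,2)--cycle;
\draw (0,0)--(6,0)--(0,6)--cycle;
\draw[very thick] (2,1)--(3,1)--(3,2)--(2,3)--(1,3)--(1,2)--cycle;
\draw (2,1)--(2,0) (3,1)--(4,0) (3,2)--(4,2)
      (2,3)--(2,4) (1,3)--(0,4) (1,2)--(0,2) (3,1)--(3,0);
\fill (3,1) circle (2pt) node[above right] {$v$};
\begin{scope}[every node/.style={font=\scriptsize}]
\node at (2,2) {$0111$};      \node at (.8,.8) {$1011$};
\node at (4.3,.8) {$1101$};   \node at (.9,4.2) {$1110$};
\node at (.5,2.6) {$1010$};   \node at (2.75,2.75) {$1100$};
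\node at (2.5,.5) {$0011$};   \node at (3.35,.18) {$1000$};
\end{scope}
\end{tikzpicture}
\caption{A linear Newton subdivision of $\Delta_6$ with no exact metric. The label $c\,w_1w_2w_3$ indicates a translate of $P_{c,w_1,w_2,w_3}$.}
\label{emptyfigure}
\end{figure}

\begin{lemma}\label{empty}
Some linear Newton subdivision has empty realization space.
\end{lemma}

\begin{proof}
In $\Delta_6$, draw the hexagon with vertices $(2,1)$, $(3,1)$, $(3,2)$, $(2,3)$, $(1,3)$, $(1,2)$. Join these to $(2,0)$, $(4,0)$, $(4,2)$, $(2,4)$, $(0,4)$, $(0,2)$, respectively, and also join $v=(3,1)$ to $(3,0)$. The eight cells have the required form, as labelled in Figure~\ref{emptyfigure}.

Suppose there is an exact metric. At each of the five vertices of the hexagon other than $v$, there are three primitive edge vectors and their sum is zero, so the three edges have the same value. All sides of the hexagon therefore have a common value $\alpha$. Exactness at $v$ reads
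\[
\alpha(-1,0)+\alpha(0,1)+\beta(1,-1)+\gamma(0,-1)=0
\]
with $\beta,\gamma>0$. Adding the two coordinates gives $\gamma=0$, a contradiction.
\end{proof}

\subsection{Polyhedral subsets of the orthant}\label{general}

\begin{lemma}\label{normal}
Every set $S$ as in Theorem~\ref{main} is linearly isomorphic to the set of positive solutions of an additive system.
\end{lemma}

\begin{proof}
Replace each inequality $f>0$ by an equation $f-y=0$, where $y$ is a new positive variable. Include the equation $0=0$, so that the list is nonempty. In each equation, move the negative terms to the other side and add $x_1$ to both sides. It then reads $L=R$, where $L$ and $R$ are nonempty sums of variables, possibly with repetitions. Replace it by the two equations $z=L$ and $z=R$, where $z$ is a new positive variable. The resulting system is additive. It determines each new variable as a linear function of $x_1,\dots,x_m$ that is positive on $S$, and forgetting the new variables is the required isomorphism.
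\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{normal}, we may replace $S$ by the set $A$ of positive solutions of an additive system. Apply Lemma~\ref{key} if $A$ is nonempty, and Lemma~\ref{empty} if it is empty.
\end{proof}

\begin{remark}
The construction in \cite{BJLR} produces its subdivision without knowing a point of $S$, and so reduces linear feasibility to realizability. This is not part of Theorem~\ref{main}, and we only outline how to get it from the grid. For the systems of Lemma~\ref{normal}, marked rectangles in the same column have disjoint interiors. Take any grid whose spacers are squares. Let each diagonal chord be the rising diagonal of its rectangle, prolonged at both ends with slope $1$, and let the axes follow these bent chords. The incidences of Lemma~\ref{chords} persist, and the order of the vertices on each chord is the same for all such grids. Give each vertex the polygon $P_{c,w_1,w_2,w_3}$ that counts the centers and axes there. The polygons along a horizontal chord form a strip, and the strips stack to a subdivision dual to the graph of chords. If $A$ is nonempty, this is the subdivision of Lemma~\ref{key}. If $A$ is empty, the second half of the proof of that lemma excludes an exact metric.
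\end{remark}

\end{document}
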